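\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{On the Identity of the Anomalous Exponents in Nonlinear and Linear Models of Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured that a turbulent velocity field has the same anomalous exponents as an independently forced field obeying the corresponding linear advection equation. We prove that, whenever there is a dissipative anomaly, this identity holds at all positive orders for the exponents defined by the cascade multipliers of the energy dissipation. The proof rests on an explicit bound for the relative entropy of the two dissipation fields. The bound is valid at every Reynolds number, for the Navier-Stokes equations at any resolution and for energy conserving shell models. Neither universality nor continuity of the exponents is assumed. Intermittency of the linear model is shown to force intermittency of the nonlinear one and, in the Sabra model, anomalous velocity structure functions. In a multifractal tree model we prove the identity for the structure functions themselves.
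\end{abstract}
\maketitle

Anomalous scaling is understood in linear advection problems, where it is carried by statistically preserved structures \cite{FGV}, but not in the nonlinear equations of turbulence \cite{Frisch}. Recent calculations of exponents from first principles concern stochastic shell models and are perturbative \cite{Mailybaev}. Angheluta, Benzi, Biferale, Procaccia and Toschi \cite{ABBPT} proposed a bridge between the two kinds of problem. A field that obeys the linear advection equation associated with a nonlinear model, with an independent force, should have the same exponents as the velocity. They supported this by simulations, and by an argument which assumes that the exponents are universal and do not jump when a coupling constant $\lambda$ tends to zero. Earlier, Benzi, Biferale and Toschi \cite{BBT} had found in a shell model that the energy {\em fluxes} of the two fields share their exponents up to order ten. The agreement was much less clear for the amplitudes, and no rigorous argument was known.

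Continuity in $\lambda$ has since been proved for solutions of shell models on finite time intervals \cite{BLPT}, for their random attractors \cite{BFT}, and for the invariant measure of the two-dimensional Navier-Stokes equations \cite{BF}. These results hold at fixed viscosity, whereas exponents are defined as the viscosity vanishes. Indeed, the theorem of Ref.~\cite{BLPT} also covers parameters for which its authors found numerically that the exponents differ. In this Letter we compare the two stationary problems directly, with estimates that are uniform in the viscosity.

The idea is as follows. Both fields are produced from their forces by one propagator, as is familiar from the comparison of active and passive scalars \cite{CCMV}. We deduce that the velocity cannot dissipate much where the passive field dissipates little. The two normalized dissipation fields are then a {\em finite relative entropy} apart. This entropy is a sum of nonnegative contributions from the octaves of the cascade, so all but a bounded number of them must be small. The last step is a quantitative form of the merging theorem of Blackwell and Dubins \cite{BD}. Its counterpart in fractal geometry is that absolute continuity preserves the statistics of a measure under magnification \cite{Hochman}.

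We begin with the Navier-Stokes equations in a periodic box and the passive vector with pressure,
\begin{equation}
\partial_t u=Lu+f,\qquad \partial_t w=Lw+\tilde f .
\label{model}
\end{equation}
Here $L=A(u)+\nu\nabla^2$ and $A(u)w=-P(u\cdot\nabla w)$. The operator $P$ projects on solenoidal fields of zero mean below an arbitrary cutoff wavenumber. The cutoff guarantees smooth solutions, and no constant below depends on it. Let $\|\cdot\|$ be the root mean square over the box and $(\cdot,\cdot)$ its scalar product. We shall use only that the two fields evolve with the same $L$, and that $A(u)$ is antisymmetric, so that $(y,Ly)=-\nu\|\nabla y\|^2$.

The force $f$ lies in the span of $J$ fixed orthonormal large scale modes $e_1,\dots,e_J$. It may be constant, random or dependent on $u$, and $\|f\|\le F$. Gaussian forces are treated later. We take {\em any} statistically stationary solution $(u,f)$. The passive force is $\tilde f=\sum_j e_j\eta_j(t)$, where the $\eta_j$ are unit white noises, independent of each other and of $(u,f)$. Brackets denote the average over the ensemble and over the position $x$. Put
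\begin{equation}
U^2=\av{\|u\|^2},\quad \bar\eps=\nu\av{\|\nabla u\|^2}>0,\quad
K=\frac{\sqrt J\,FU}{\bar\eps}.
\end{equation}
The number $K\ge1$ compares the largest possible power input with the actual one. The dissipative anomaly says that $U$ stays bounded and $\bar\eps$ stays away from zero as $\nu\to0$, so that $K$ is bounded. The mean dissipation of $w$ equals its mean input $J/2$. The normalized dissipation fields are therefore
\begin{equation}
\eps(x)=\frac{\nu|\nabla u|^2}{\bar\eps},\qquad
\tilde\eps(x)=\frac{\nu|\nabla w|^2}{J/2}.
\end{equation}

Divide the box dyadically, each cell having $B=8$ children. For any field, a subscript $n$ denotes its average over the cell of level $n$ that contains $x$. The cascade multipliers \cite{CS} across $m$ octaves are
\begin{equation}
W_{n,m}=\eps_{n+m}/\eps_n,\qquad
\tilde W_{n,m}=\tilde\eps_{n+m}/\tilde\eps_n .
\end{equation}
We set a multiplier to 1 if its denominator vanishes. In each cell of level $n$ the multipliers have mean 1 and lie in $[0,B^m]$. Our main result is the following.

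{\bf (A) For every viscosity, every cutoff and every $m\ge1$,}
\begin{gather}
\av{\eps\ln(\eps/\tilde\eps)}\le H\equiv 2\ln K+2.3,
\label{entropy}\\
\sum_{n=0}^{\infty}\av{\eps_n\,|W_{n,m}-\tilde W_{n,m}|}^2\le 2mH .
\label{sum}
\end{gather}
Equation (\ref{sum}) compares the multipliers cell by cell in the same realization. For bounded $K$, the number of octaves in which their mean difference exceeds a given tolerance is bounded, however long the inertial range.

To prove (A), let $R(t,s)$ be the propagator of $L$. It decays exponentially at fixed $\nu$, and the stationary passive field is
$w(t)=\sum_j\int_{-\infty}^tR(t,s)e_j\eta_j(s)\,ds$.
Given the history of $(u,f)$, this is a centered Gaussian field. The average of $\tilde\eps$ over the passive noise alone is
\begin{equation}
\sigma(x)=\frac{2\nu}{J}\sum_j\int_{-\infty}^t|\nabla R(t,s)e_j|^2(x)\,ds .
\label{sigma}
\end{equation}
The velocity remembers its forcing for a time over which we have no control. We therefore choose a rate $a>0$ and split $u=v+y$, with
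\begin{equation}
v(t)=\int_{-\infty}^te^{-a(t-s)}R(t,s)f(s)\,ds .
\label{v}
\end{equation}
Expand $f$ in the $e_j$ and apply the Cauchy-Schwarz inequality in $j$ and $s$. Since $\int_{-\infty}^t e^{-2a(t-s)}\|f\|^2ds\le F^2/2a$, we obtain at every point and in every realization
\begin{equation}
\nu|\nabla v|^2\le\frac{JF^2}{4a}\,\sigma .
\label{recent}
\end{equation}
The remainder is stationary and obeys $\partial_ty=(L-a)y+au$. Its energy balance gives
\begin{equation}
\nu\av{\|\nabla y\|^2}=a\av{(y,u)-\|y\|^2}\le \frac{aU^2}{4}.
\label{old}
\end{equation}
Let $\chi$ be the indicator of any condition on $x$ and on the history of $(u,f)$. By the triangle inequality, (\ref{recent}) and (\ref{old}),
\begin{equation}
\big(\bar\eps\av{\chi\eps}\big)^{1/2}\le
\Big(\frac{JF^2\av{\chi\sigma}}{4a}\Big)^{1/2}
+\Big(\frac{aU^2}{4}\Big)^{1/2}.
\label{triangle}
\end{equation}
Minimizing over $a$ yields the basic inequality
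\begin{equation}
\av{\chi\eps}\le K\av{\chi\sigma}^{1/2}.
\label{basic}
\end{equation}

In particular $\eps$ vanishes almost surely where $\sigma$ does. Put $\rho=\eps/\sigma$, and let $\chi$ indicate that $\rho>M$. Then $\av{\chi\sigma}\le\av{\chi\eps}/M$, and (\ref{basic}) becomes $\av{\chi\eps}\le K^2/M$. Thus, in the probability measure with weight $\eps$, the upper tail of $\ln(\rho/K^2)$ is bounded by that of a unit exponential variable. Hence
\begin{equation}
\av{\eps\ln\rho}\le2\ln K+1,\qquad
\av{\eps\rho^{b}}\le\frac{K^{2b}}{1-b}
\label{rho}
\end{equation}
for $0\le b<1$. Given $(u,f)$, the ratio $\tilde\eps/\sigma$ is a nonnegative Gaussian quadratic form of mean 1. It is therefore a convex combination of squares $g_i^2$ of standard normal variables. By concavity, the conditional mean of its logarithm is at least $\av{\ln g^2}=-\gamma_E-\ln2>-1.3$, with $\gamma_E$ Euler's constant. Adding this to (\ref{rho}) proves (\ref{entropy}).

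Now let $G_n=\av{\eps_n\ln(\eps_n/\tilde\eps_n)}$. Jensen's inequality and (\ref{entropy}) give $0\le G_n\le H$. Since $\eps_n$ and $\tilde\eps_n$ are constant on the cells of level $n$,
\begin{align}
G_{n+m}-G_n&=\av{\eps_nW_{n,m}\ln(W_{n,m}/\tilde W_{n,m})}\nonumber\\
&\ge\tfrac12\av{\eps_n|W_{n,m}-\tilde W_{n,m}|}^2 .
\end{align}
In the second line we applied Pinsker's inequality \cite{CT},
$\int p\ln(p/\tilde p)\ge\frac12(\int|p-\tilde p|)^2$,
to the two probability densities in each cell, and then Jensen's inequality with weight $\eps_n$. The sum over $n$ of the left side telescopes and is at most $mH$. This proves (\ref{sum}).

We turn to the exponents. Take any $N$ consecutive octaves, for instance those of the inertial range, with $N\to\infty$ as $\nu\to0$. Define
\begin{gather}
Z_q(m)=\frac1N\sum_n\av{\eps_nW_{n,m}^q},\nonumber\\
\tau_q=-\lim_{m\to\infty}\frac1m\log_2\lim_{\nu\to0}Z_q(m).
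\label{tau}
\end{gather}
Define $\tilde Z_q$ and $\tilde\tau_q$ with $\tilde W$ in place of $W$, keeping the weight $\eps_n$. Both cascades are thus sampled in the same eddies, those that carry the dissipation of the flow.

{\bf (B) If $H/N\to0$, then $\tilde\tau_q=\tau_q$ for every $q>0$. If the limits exist for one field, they exist for the other.}
The condition holds when there is a dissipative anomaly. For $N\propto\ln(1/\nu)$ it even allows $1/K$ to vanish more slowly than any power of $\nu$.

For the proof, note that $|W^q-\tilde W^q|$ is at most $qB^{m(q-1)}|W-\tilde W|$ when $q\ge1$, and at most $|W-\tilde W|^q$ when $q<1$. By H\"older's inequality and (\ref{sum}),
\begin{equation}
|Z_q-\tilde Z_q|\le
\begin{cases}
qB^{m(q-1)}(2mH/N)^{1/2},&q\ge1,\\
(2mH/N)^{q/2},&q<1 .
\end{cases}
\end{equation}
The inner limits in (\ref{tau}) therefore agree for each $m$. They are positive, since $Z_q$ lies between $1$ and $B^{m(q-1)}$. This proves (B). It also shows that $\tilde\tau_q$ does not depend on which additional large scale modes of $w$ are forced, nor on the choice of an antisymmetric $A(u)$ that reproduces the nonlinear term. This much universality is a conclusion here.

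The passive cascade may be sampled with its own weight $\tilde\eps_n$ if it is self-averaging, which is a property of the linear problem alone. Let $Q(x)$ be the mean over the $N$ octaves of the average of $\tilde W_{n,m}^q$ over the level $n$ cell containing $x$. Suppose that $K$ is bounded, and that for each $m$ the variable $Q$ tends to a constant in probability with respect to the weight $\tilde\eps$. By (\ref{entropy}), an event of $\tilde\eps$-weight $\pi$ has $\eps$-weight at most $(H+\ln2)/\ln(1/\pi)$. So $Q$ tends to the same constant with respect to $\eps$. As $Q$ is bounded, $\av{\tilde\eps Q}$ and $\av{\eps Q}=\tilde Z_q$ have the same limit.

The usual phenomenology turns these statements into the conjecture of Ref.~\cite{ABBPT}. If the conditional moment of $W_{n,m}^q$, given the larger scales of both fields, is within constant factors of a pure power of $2^m$, then $\tau_q$ is the ordinary exponent in $\av{\eps_n^q}\sim2^{-n\tau_q}$. The same holds for the passive field. In a multiplicative cascade, the pair of multipliers in each inertial octave is independent of the larger scales and has a fixed law. The inertial terms of (\ref{sum}) with $m=1$ are then equal, so they vanish, and $\tilde\eps_n/\eps_n$ does not depend on $n$. Refined similarity, $(\delta u)^3\sim r\eps_n$ and $\delta u\,(\delta w)^2\sim r\tilde\eps_n$ at the cell size $r$ \cite{Frisch}, then gives equal structure function exponents. The hypotheses of this paragraph are not used elsewhere in this Letter.

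Without them we can still compare the ordinary moments. Let
\begin{equation}
\beta_q=\liminf_{n\to\infty}\liminf_{\nu\to0}
\Big(-\frac1n\log_2\av{\eps_n^q}\Big),
\end{equation}
and let $\tilde\beta_q$ be the same quantity for $\tilde\eps_n$. Both vanish at $q=1$, and at all orders for a field without intermittency. From now on $C$ denotes constants independent of $\nu$, of the cutoff and of the scale.

{\bf (C) Let $K$ be bounded. If $\tilde\beta_q$ is differentiable at $q=1$, then so is $\beta_q$, with the same slope. If $\tilde\beta_q>\kappa(1-q)$ for some $0<q<1$ and $\kappa>0$, then for every $q'>1$ and all large $n$,}
\begin{equation}
\liminf_{\nu\to0}\av{\eps_n^{q'}}\ge2^{\,n\kappa(q'-1)} .
\label{anomaly}
\end{equation}
The slope is minus the information codimension of the dissipation. The second statement says that intermittency passes from the linear model to the nonlinear one.

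To see this, let $|\theta|<1/3$ and $b=3(1+\theta)/2\in(1,2)$. H\"older's inequality with weight $\sigma_n$ gives
\begin{equation}
\av{\eps_n^{1+\theta}}\le
\av{\sigma_n(\eps_n/\sigma_n)^b}^{2/3}\av{\sigma_n^{1+3\theta}}^{1/3}.
\end{equation}
By Jensen's inequality, the first average on the right is at most $\av{\sigma\rho^b}=\av{\eps\rho^{b-1}}$, which is bounded by (\ref{rho}). The ratio $\tilde\eps_n/\sigma_n$ is again a convex combination of Gaussian squares, so its conditional moment of any order $s>0$ lies between $1$ and $\av{|g|^{2s}}$. Hence $\av{\eps_n^{1+\theta}}\le C\av{\tilde\eps_n^{1+3\theta}}^{1/3}$, and
\begin{equation}
\beta_{1+\theta}\ge\tfrac13\,\tilde\beta_{1+3\theta}.
\label{beta}
\end{equation}
Also $\av{\eps_n^{1+\theta}}\av{\eps_n^{1-\theta}}\ge1$, so $\beta_{1+\theta}+\beta_{1-\theta}\le0$. Together with (\ref{beta}) for both signs of $\theta$, this fixes the slope. For the second statement take $\theta=(q-1)/3$, so that $\beta_{1+\theta}>\kappa|\theta|$. H\"older's inequality between the orders $1+\theta<1<q'$ gives
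$\av{\eps_n^{q'}}\ge\av{\eps_n^{1+\theta}}^{-(q'-1)/|\theta|}$,
and (\ref{anomaly}) follows.

Statements (A) and (B) extend to Gaussian forcing of the velocity. Let $f=f_1+f_2$ lie in the span of the $e_j$, where $f_1$ has a bounded fourth moment and $f_2$ is a fixed white noise. Assume $\nu\le1$ and $\av{\|u\|^4}\le C$. For $0<a\le1$ let $z$ be the stationary solution of $\dot z=-z/a^2+f_2$. Then $f=\phi+\dot z$ with $\phi=f_1+z/a^2$, and
\[
\av{\|z\|^4}\le Ca^4,\qquad \av{\|\phi\|^4}\le Ca^{-4}.
\]
Let $\phi'$ equal $\phi$ when $\|\phi\|\le a^{-3}$ and zero otherwise, so that $\av{\|\phi-\phi'\|^2}\le Ca^2$. Define $v$ by (\ref{v}) with $\phi'$ in place of $f$. Then $y=u-z-v$ obeys
\[
\partial_ty=(L-a)y+\big[a(u-z)+Lz+\phi-\phi'\big].
\]
Since $z$ lies in a fixed finite set of modes, $\|Lz\|\le C(\|u\|+1)\|z\|$. The bracket therefore has mean square at most $Ca^2$. As in (\ref{old}), the mean dissipation of $y$ is at most $Ca$, and so is that of $z$. The right side of (\ref{triangle}) is replaced by $C(a^{-7/2}\av{\chi\sigma}^{1/2}+a^{1/2})$. Choosing $a=\av{\chi\sigma}^{1/8}$ gives $\av{\chi\eps}\le K'\av{\chi\sigma}^{1/8}$ with $K'=C/\bar\eps$. The $\eps$-weight of the event $\rho>M$ is then at most $(K'^8/M)^{1/7}$, and the proofs go through with $H=8\ln K'+8.3$.

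Consider next the Sabra shell model \cite{Sabra},
\begin{align}
\dot u_j={}&i\big[k_{j+1}u_{j+1}^*u_{j+2}-\delta k_ju_{j-1}^*u_{j+1}\nonumber\\
&+(1-\delta)k_{j-1}u_{j-1}u_{j-2}\big]-\nu k_j^2u_j+f_j ,
\end{align}
with $k_j=k_0\mu^j$, any number of shells, and a bounded force on the shells $j=0,1$. Write $\mathcal N(u)$ for the quadratic term and $D(u)$ for its Jacobian, and use the scalar product ${\rm Re}\sum_j u_j^*w_j$. The linear model of Ref.~\cite{ABBPT} is the one with
\begin{equation}
A(u)=\tfrac13\big[D(u)-D(u)^T\big].
\end{equation}
This operator is antisymmetric. Homogeneity gives $Du=2\mathcal N$, and differentiating $(u,\mathcal N(u))=0$ gives $D^Tu=-\mathcal N$. Thus $A(u)u=\mathcal N(u)$, and the pair has the form (\ref{model}). The same construction works for every quadratic model that conserves energy.

In a shell model the dissipation $\nu\sum_jk_j^2|u_j|^2$ is intermittent in time. We replace the position $x$ by a time in a fixed interval $[0,T]$, and the cells by its dyadic subintervals, so that $B=2$. The estimate (\ref{recent}) holds at each time and (\ref{old}) holds on average. Hence (A), (B) and (C) hold with the same proofs and constants. We can now reach the velocity structure functions without refined similarity.

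{\bf (D) Assume the dissipative anomaly, and let the linear model be intermittent, with $\kappa$ as in (C). If $\av{|u_j|^p}\le Ck_j^{-ph}$ uniformly in $j$ and $\nu$, for some $p>3$ and $0<h\le1/3$, then}
\begin{equation}
\frac{2h}{1-h}\le1-\kappa\Big(1-\frac3p\Big).
\label{zeta}
\end{equation}
In particular $h<1/3$, so the exponents $\zeta_p=ph$ are anomalous for every $p>3$. The passage from concentrated dissipation to an inequality of this form is due, for the Euler equations, to De Rosa, Drivas, Inversi and Isett \cite{DDII}. What is new is that $\kappa$ belongs to the {\em linear} problem.

For $j\ge1$ let $E_j=\frac12\sum_{i>j}|u_i|^2$. Then $\dot E_j=\Pi_j-\nu\sum_{i>j}k_i^2|u_i|^2$, where the flux $\Pi_j$ is a sum of two triple products of shells near $j$, with coefficients of order $k_j$. Take a cell of duration $r=2^{-n}T$. Let $\varphi(t)$ equal 1 on it and fall linearly to zero over a time $r$ on either side. Integration by parts gives
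\[
\bar\eps\,r\,\eps_n\le\int\Big(\varphi\Pi_j+\dot\varphi E_j
+\varphi\,\nu\sum_{i\le j}k_i^2|u_i|^2\Big)dt .
\]
Taking $L^{p/3}$ norms and using stationarity,
\[
\bar\eps\,\av{\eps_n^{p/3}}^{3/p}\le
C\big(k_j^{1-3h}+r^{-1}k_j^{-2h}+\nu k_j^{2-2h}\big).
\]
Choose $k_j$ of order $r^{-1/(1-h)}$ and let $\nu\to0$. The right side becomes at most $Cr^{-1+2h/(1-h)}$. Comparison with (\ref{anomaly}) for $q'=p/3$, as $r\to0$, proves (\ref{zeta}).

Finally we treat a model in which the anomaly is known exactly, and in which the identity can be proved for the ordinary structure functions. This is the tree model of Bianchi and Morandin \cite{BM}. Every node $j$ has $B=2^d$ children $k$, a parent $\bar\jmath$ and a level $|j|$. The model and its linear companion are
\begin{align}
\dot u_j&=c_ju_{\bar\jmath}^2-u_j\sum_kc_ku_k,\nonumber\\
\dot w_j&=c_ju_{\bar\jmath}w_{\bar\jmath}-u_j\sum_kc_kw_k ,
\label{tree}
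\end{align}
with $c_j=2^{(1+d/2)|j|}\alpha_j$. The weights $\alpha_k$ take the same positive values $\alpha_1,\dots,\alpha_B$ on the children of each node. At the root $j=0$ the first terms are replaced by a constant force $f>0$ and by $\tilde f(t)$. Substitution shows that there is a stationary solution
\[
u_0=s\sqrt f,\qquad u_k=X_ku_{\bar k},\qquad X_k=s\sqrt{\alpha_k},
\]
where $s^{-3}=2^{1+d/2}\sum_i\alpha_i^{3/2}$. Its structure functions are
\begin{gather}
B^{-n}\sum_{|j|=n}|B^{n/2}u_j|^p=u_0^p\,2^{-n\zeta_p},\nonumber\\
\zeta_p=-\log_2\Big[B^{-1}\sum_i(B^{1/2}X_i)^p\Big].
\end{gather}
Here $\zeta_3=1$, and $\zeta_p$ is strictly concave unless all the $\alpha_i$ are equal.

The turnover rates $\gamma_j=\sum_kc_ku_k$ satisfy $\gamma_k=2^{1+d/2}X_k\gamma_{\bar k}$. We assume that they increase along every branch, so that $\Gamma\equiv2^{1+d/2}\min_iX_i>1$. We cut the tree at any depth, and on the leaves we replace the last terms of (\ref{tree}) by the damping terms $-\gamma_ju_j$ and $-\gamma_jw_j$. This leaves $u$ unchanged. An undamped mode of the linear problem would vanish on the leaves, and then level by level everywhere, so the linear problem has a unique stationary state. Let $\tilde f$ be any nonzero centered stationary Gaussian process with frequencies in a bounded band $|\omega|\le\Omega$.

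{\bf (E) For every $p>0$, the ratio $\av{|w_j|^p}/u_j^p$ lies between two positive constants that are independent of the node and of the depth. The linear model therefore has the anomalous exponents $\zeta_p$ at all orders.}

Stationarity of $u$ gives $c_ju_{\bar\jmath}^2=\gamma_ju_j$. It follows from (\ref{tree}) that the response of $w_j$ to the force $e^{i\omega t}$ is $u_j/(\gamma_0u_0)$ times the product of the numbers $Y_i$ along the path from the root to $j$, where
\begin{equation}
\frac1{Y_j}=\frac{i\omega}{\gamma_j}+\sum_k\pi_kY_k,\qquad
\pi_k=\frac{c_ku_k}{\gamma_j}.
\label{Y}
\end{equation}
The $\pi_k$ add up to 1, and on a leaf the sum in (\ref{Y}) is replaced by 1. Put $t_j=\Omega/\gamma_j$ and $\Lambda=2\Gamma/(\Gamma-1)>2$.

We claim that $|Y_j-1|\le\Lambda t_j$ whenever $t_j\le\Lambda^{-2}$. Argue by induction from the leaves. Since $t_k\le t_j/\Gamma$, Eq.~(\ref{Y}) gives
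\[
|Y_j^{-1}-1|\le(1+\Lambda/\Gamma)t_j=(\Lambda-1)t_j<1/\Lambda .
\]
Hence $|Y_j-1|\le(\Lambda-1)t_j/(1-1/\Lambda)=\Lambda t_j<1/2$, as claimed. This covers all nodes below a fixed level. There the $t_j$ decrease geometrically, so the modulus of the product of the $Y_j$ along any branch is bounded above and below.

For the fixed number of remaining levels, suppose that the children of $j$ satisfy ${\rm Re}\,Y_k\ge c>0$ and $|Y_k|\le C$. Then (\ref{Y}) gives ${\rm Re}\,Y_j^{-1}\ge c$ and $|Y_j^{-1}|\le C+t_0$. Thus $|Y_j|\le1/c$ and ${\rm Re}\,Y_j\ge c/(C+t_0)^2$, and bounds of the same kind propagate to the root. The modulus of the response is consequently comparable to $u_j$, uniformly in the band. The variance of $w_j$ is then comparable to $u_j^2$, and since $w_j$ is Gaussian, (E) follows.

In conclusion, energy conservation and a dissipative anomaly suffice to lock together the dissipation multipliers of a nonlinear model and of its linear companion. The exponents defined by these multipliers coincide at all orders, and intermittency of the linear dissipation implies that of the nonlinear one. This offers an explanation of the close agreement of the flux exponents reported in Ref.~\cite{BBT}. We have not proved the dissipative anomaly, nor the intermittency of the linear model in a Navier-Stokes or Sabra flow. For these two models, equality of the ordinary structure function exponents still requires the phenomenological hypotheses stated above. Some further hypothesis is unavoidable even for the ordinary moments of the dissipation. Adjoining to a shell model an uncoupled mode, forced only in the linear problem, preserves our assumptions but makes $\tilde\beta_q=0$ for $0<q<1$, whatever the velocity does.

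\end{document}
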